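\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\F}{{\mathcal F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{The scope of the saturation principle in Colombeau theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the locally convex spaces $E$ for which the internal subsets of the Colombeau space $\Gen_E$ satisfy countable saturation: they are the spaces satisfying a filter version of Mackey's countability condition. The known principle for metrizable $E$ extends to all spaces of character less than the bounding number $\bb$, and this bound is sharp. For $\mathcal D$, $\mathcal D'$, $\mathcal E'$ and $\mathcal S'$ the principle fails, but it is recovered for chains of internal sets with sharply bounded representatives.
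\end{abstract}

\section{Introduction}
Let $E$ be a locally convex space and let $\Gen_E$ be the Colombeau space based on $E$ \cite{Garetto}, that is, the space of moderate nets $(u_\eps)_\eps$ in $E$ modulo negligible ones. A net $(A_\eps)_\eps$ of subsets of $E$ determines an {\em internal} subset of $\Gen_E$, consisting of the classes that have a representative with $u_\eps\in A_\eps$ for small $\eps$. Oberguggenberger and Vernaeve \cite[Theorem~3.10]{OV} proved that for metrizable $E$ these sets obey the following saturation principle, in which $\alpha$ is the class of $(\eps)_\eps$.
\begin{quote}
(OV)\quad Let $A_1\supseteq A_2\supseteq\cdots$ be non-empty internal subsets of $\Gen_E$. Suppose that for each continuous seminorm $p$ there are $n$ and $t$ with $p(v)\le\alpha^{-t}$ for all $v\in A_n$. Then $\bigcap_n A_n\ne\emptyset$.
\end{quote}
(We have worded the hypothesis so that it makes sense for every $E$.) From (OV) they obtained generalized mollifiers, the spherical completeness of the ring of generalized numbers and Garetto's completeness theorem.

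Stronger forms of saturation are known in neighbouring structures. Reduced products modulo the Fr\'echet filter are countably saturated \cite{JO}, and Hausdorff gaps limit their degree of saturation \cite{DFV}. Todorov and Vernaeve \cite{TV} work in a $\cc^+$-saturated nonstandard model, which leads to a different algebra. Vernaeve \cite[Theorem~5.1]{Vernaeve} proved saturation for countable families of internal sets and complements of internal sets, for nets identified only when they agree for small $\eps$. In $\Gen_E$ there is an additional difficulty: a point may need a different representative for each of the sets that contain it, and all these representatives have to be controlled in all seminorms at once. We are not aware of any saturation theorem in $\Gen_E$ for non-metrizable $E$.

Our main result, Theorem~\ref{thm:main}, holds for arbitrary $E$. It concerns countable families of internal sets that have the finite intersection property and contain a set with a sharply bounded representative. All such families have a common point if and only if $E$ satisfies a condition (M), which is Mackey's countability condition with bounded sets replaced by countably based bounded filters. We also treat complements, and we characterize the spaces in which an arbitrary sharply bounded set can provide the bound. In particular, (OV) holds whenever $E$ has a base of fewer than $\bb$ neighbourhoods of $0$. Neither of the two cardinals involved can be improved: (OV) fails for the product $\K^\bb$, even for sets generated inside a fixed compact set, and chains of length $\omega_1$ may have empty intersection in every $\Gen_E\neq\{0\}$. We then single out a class of spaces, containing $\mathcal D$, $\mathcal D'$, $\mathcal E'$ and $\mathcal S'$, in which inclusions between internal sets are implemented by uniformly negligible maps. In this class, saturation holds for chains of sets with sharply bounded representatives, whether or not (M) holds. In the last section we show that a quasibarrelled space of this class satisfies (OV) only if it is metrizable, and we extend the completeness theorem. For completely general $E$, we do not characterize (OV) in its literal form, nor the principle for chains just mentioned; the exact characterizations are those of Theorems~\ref{thm:main} and~\ref{thm:sharp}.

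\section{Notations}\label{sec:notations}
Throughout, $E\ne\{0\}$ is a Hausdorff locally convex space over $\K=\R$ or $\C$, and $p$ stands for a continuous seminorm on $E$. For $C\subseteq E$ we put $p(C)=\sup_{x\in C}p(x)\in[0,\infty]$, with $p(\emptyset)=0$, and $d_p(y,C)=\inf_{x\in C}p(y-x)$. The {\em character} $\chi(E)$ is the least cardinality of a base of neighbourhoods of $0$. We let $\N=\{1,2,\dots\}$. The index $\eps$ runs through $(0,1)$, which is the disjoint union of the intervals
\[I_j=(0,1)\cap\big(\tfrac1{j+1},\tfrac1j\big],\qquad j\in\N.\]
Two points of the same $I_j$ differ by a factor of at most $2$. A map $m\colon(0,1)\to\N$ is called {\em divergent} if $m(\eps)\to\infty$ as $\eps\to0$.

A net $(u_\eps)_\eps$ in $E$ is {\em moderate} if for each $p$ there is $M$ such that $p(u_\eps)\le\eps^{-M}$ for small $\eps$. It is {\em negligible} if for all $p$ and $t$ we have $p(u_\eps)\le\eps^t$ for small $\eps$. The quotient is $\Gen_E$, and we identify $x\in E$ with the class of the constant net. The inequality $p(u)\le\alpha^t$ means that $p(u_\eps)\le\eps^t$ up to a negligible real net. It implies that every representative satisfies $p(u_\eps)\le\eps^{t-1}$ for small $\eps$. The sets $\{u:p(u)\le\alpha^t\}$ form a base of neighbourhoods of $0$ for the {\em sharp topology}.

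The internal set generated by $(A_\eps)_\eps$ is written $[(A_\eps)_\eps]$. When it is non-empty, we may and shall assume that all $A_\eps$ are non-empty; each of its elements then has a representative with $u_\eps\in A_\eps$ for all $\eps$. Following \cite{OV}, a set $S\subseteq\Gen_E$ is {\em sharply bounded} if for each $p$ there is $M$ with $p(u)\le\alpha^{-M}$ for all $u\in S$. A net $(A_\eps)_\eps$ is {\em sharply bounded} if for each $p$ there is $M$ with $p(A_\eps)\le\eps^{-M}$ for small $\eps$. We say that an internal set is {\em boundedly represented} if it is generated by a sharply bounded net. Such a set is sharply bounded.

We fix $x_0\in E$ and a continuous linear form $\varphi$ with $\varphi(x_0)=1$, and we put
\[Px=x-\varphi(x)x_0,\qquad L=[(\{tx_0:0\le t\le1\})_\eps].\]
The segment $L$ is boundedly represented.

The {\em bounding number} $\bb$ is the least cardinality of a family in $\N^\N$ that is not eventually dominated by a single function. One has $\omega_1\le\bb\le\cc=2^{\aleph_0}$, and both $\bb=\omega_1$ and $\bb>\omega_1$ are consistent with ZFC \cite{Blass}. We fix such a family $\F$ of cardinality $\bb$, consisting of non-decreasing functions. The role of $\bb$ in diagonal arguments is classical, and we use it in the following form, often with a single index $i$.

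\begin{lemma}\label{lem:diag}
Let $i$ run through a set of cardinality less than $\bb$. For each $i$ and $n\in\N$, let $Q_{i,n}(\eps)$ be a statement that holds for small $\eps$. Then there is a divergent $m$ such that, for each $i$, the statement $(\forall n\le m(\eps))\,Q_{i,n}(\eps)$ holds for small $\eps$.
\end{lemma}
\begin{proof}
Choose $f_i(n)\in\N$ such that $Q_{i,1}(\eps),\dots,Q_{i,n}(\eps)$ hold for $\eps\le1/f_i(n)$. Let $g$ be strictly increasing and eventually dominate each $f_i$. Let $m(\eps)$ be the largest $n$ with $g(n)\le1/\eps$, or $1$ if there is none. For fixed $i$ and small $\eps$ we have $f_i(m(\eps))\le g(m(\eps))\le1/\eps$.
\end{proof}

\section{Saturation}
\begin{df}
A decreasing sequence $(C_j)_j$ of subsets of $E$ is {\em eventually bounded} if for each $p$ there is $j$ with $p(C_j)<\infty$. The space $E$ satisfies {\em condition} (M) if, whenever $(C_{n,j})_j$ is decreasing and eventually bounded for each $n\in\N$, there are $j_n\in\N$ and $\lambda_n>0$ such that
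\[\lim_{n\to\infty}\lambda_n\,p(C_{n,j_n})=0\qquad\text{for every }p.\]
\end{df}
For sets $C_{n,j}=B_n$ that do not depend on $j$, this is {\em Mackey's countability condition} (see e.g.\ \cite{Bosch}): for each sequence of bounded sets $B_n$ there are $\lambda_n>0$ such that $\bigcup_n\lambda_nB_n$ is bounded.

\begin{lemma}\label{lem:negl}
Let $E$ satisfy {\rm(M)} and let $(w_{k,\eps})_\eps$, $k\in\N$, be negligible nets. Then there is a divergent $m$ such that $\big(\max_{k\le m(\eps)}p(w_{k,\eps})\big)_\eps$ is negligible for every $p$.
\end{lemma}
\begin{proof}
The sets $C_{n,j}=\{\eps^{-n}w_{k,\eps}:k\le n,\ \eps\le1/j\}$ are decreasing and eventually bounded in $j$. Take $j_n$ and $\lambda_n$ from (M). By Lemma~\ref{lem:diag}, there is a divergent $m$ with $\eps\le\min(1/j_{m(\eps)},\lambda_{m(\eps)})$ for small $\eps$. Given $p$, for small $\eps$ the number $n=m(\eps)$ is so large that $\lambda_np(C_{n,j_n})\le1$. Then $p(w_{k,\eps})\le\eps^n/\lambda_n\le\eps^{m(\eps)-1}$ for all $k\le n$.
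\end{proof}

\begin{lemma}\label{lem:glue}
Let $E$ satisfy {\rm(M)}. Let $A_n=[(A_{n,\eps})_\eps]$, $n\ge0$, be internal, with $(A_{0,\eps})_\eps$ sharply bounded. For $k\in\N$, let $u_k\in A_0\cap\dots\cap A_k$ be represented by $u_{k,\eps}\in A_{0,\eps}$. Then there is a divergent $m$ such that, for every divergent map $\eps\mapsto k(\eps)\le m(\eps)$, the net $(u_{k(\eps),\eps})_\eps$ represents an element of $\bigcap_{n\ge0}A_n$.
\end{lemma}
\begin{proof}
For $1\le n\le k$, choose a representative $u^n_{k,\eps}\in A_{n,\eps}$ of $u_k$. List the negligible nets $(u^n_{k,\eps}-u_{k,\eps})_\eps$ in order of increasing $k$ and apply Lemma~\ref{lem:negl}. Since there are finitely many of them for each $k$, we obtain a divergent $m$ such that
\[\Big(\max_{1\le n\le k\le m(\eps)}p(u^n_{k,\eps}-u_{k,\eps})\Big)_\eps\]
is negligible for every $p$. The net $v_\eps=u_{k(\eps),\eps}\in A_{0,\eps}$ is moderate, so it represents some $v\in A_0$. Fix $n\ge1$. For small $\eps$ we have $n\le k(\eps)\le m(\eps)$, so the points $u^n_{k(\eps),\eps}\in A_{n,\eps}$ are defined and differ from $v_\eps$ by a negligible net. Hence $v\in A_n$.
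\end{proof}

The converse rests on the next lemma. It uses the fact that each $I_j$ has room for continuum many points.

\begin{lemma}\label{lem:converse}
Let $\{u_k:k\in\N\}\subseteq\Gen_E$ be sharply bounded, with given representatives $(u_{k,\eps})_\eps$. There are internal sets $A_1\supseteq A_2\supseteq\cdots$ and points $a_n\in A_n$ with the following properties.
\begin{enumerate}
\item The set $\{a_n:n\in\N\}$ is sharply bounded. If all $u_k$ are $0$, it is contained in $L$.
\item If $\bigcap_nA_n\ne\emptyset$, then there is a divergent $m$ such that the net $(\{u_{k,\eps}:k\le m(\eps)\})_\eps$ is sharply bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a map $\eps\mapsto(\kappa(\eps),\tau(\eps))$ that sends each $I_j$ onto $\N\times I_j$. For $d,n\in\N$, put
\[y_{d,\eps}=\begin{cases}Pu_{\kappa(\eps),\tau(\eps)},&\kappa(\eps)\le d,\\0,&\kappa(\eps)>d,\end{cases}
\qquad A_{n,\eps}=\{x_0/d+y_{d,\eps}:d\ge n\},\]
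and let $A_n=[(A_{n,\eps})_\eps]$.

(1) Given $p$, there is $M$ such that for each $k$ we have $p(Pu_{k,\eps})\le\eps^{-M}$ for small $\eps$. For fixed $d$, the net $(y_{d,\eps})_\eps$ involves only $u_1,\dots,u_d$, and $\eps/2\le\tau(\eps)\le2\eps$. Thus $p(y_{d,\eps})\le(2/\eps)^M$ for small $\eps$. So the nets $(x_0/n+y_{n,\eps})_\eps$ represent points $a_n\in A_n$ that form a sharply bounded set. If all $u_k$ are $0$, the same comparison shows that each $(y_{d,\eps})_\eps$ is negligible, and $a_n=x_0/n\in L$.

(2) Let $v\in\bigcap_nA_n$ be represented by $v_\eps=x_0/d(\eps)+y_{d(\eps),\eps}$. Since $v\in A_n$, the net $\varphi(v_\eps)=1/d(\eps)$ differs by a negligible net from one with values in $(0,1/n]$. As $n$ is arbitrary, $d$ is divergent. Hence $d_j=\min_{\eps\in I_j}d(\eps)$ tends to infinity. By sharp boundedness and Lemma~\ref{lem:diag}, there are $M_0$ and a divergent $m_0$ such that, for small $\eps$, we have $|\varphi(u_{k,\eps})|\le\eps^{-M_0}$ for all $k\le m_0(\eps)$. Put $m(\eps)=\min(m_0(\eps),d_j)$ for $\eps\in I_j$.

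Let $\eps\in I_j$ and $k\le m(\eps)$. There is $\eps'\in I_j$ with $\kappa(\eps')=k$ and $\tau(\eps')=\eps$. Since $d(\eps')\ge d_j\ge k$, we have $Pv_{\eps'}=Pu_{k,\eps}$. As $(Pv_\eps)_\eps$ is moderate, for each $p$ there is $M$ such that, for small $\eps$ and all $k\le m(\eps)$,
\[p(u_{k,\eps})\le p(Pv_{\eps'})+|\varphi(u_{k,\eps})|\,p(x_0)\le(2/\eps)^M+\eps^{-M_0}p(x_0).\qedhere\]
\end{proof}

\begin{thm}[Saturation]\label{thm:main}
For a locally convex space $E$, the following are equivalent.
\begin{enumerate}
\item $E$ satisfies {\rm(M)}.
\item Every countable family of internal subsets of $\Gen_E$ that has the finite intersection property and a boundedly represented member has non-empty intersection.
\item Every chain $A_1\supseteq A_2\supseteq\cdots$ of internal subsets of $\Gen_E$, all of which meet $L$, has non-empty intersection.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is Lemma~\ref{lem:glue} with $k(\eps)=m(\eps)$. For (2)$\Rightarrow$(3), add $L$ to the chain.

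(3)$\Rightarrow$(1). Suppose that the sets $C_{n,j}$ violate (M). We first reduce their size. For each choice $\sigma=(j_n,\lambda_n)_n$ there is a seminorm $p_\sigma$ such that $\lambda_np_\sigma(C_{n,j_n})\not\to0$. There is a countable set $W_\sigma\subseteq E$ with $p_\sigma(C_{n,j_n}\cap W_\sigma)=p_\sigma(C_{n,j_n})$ for all $n$. There are $\cc$ choices $\sigma$, so $W=\bigcup_\sigma W_\sigma$ has cardinality at most $\cc$, and the sets $(C_{n,j}\cap W)\cup\{0\}$ still violate (M). We may therefore assume that $1\le|C_{n,j}|\le\cc$.

For each $k$, choose a net $(u_{k,\eps})_\eps$ that maps each $I_j$ onto $j^{-j}C_{k,j}$. It is negligible, because $p(C_{k,j})$ stays bounded as $j\to\infty$. By (3) and Lemma~\ref{lem:converse}, there is a divergent $m$ such that $(\{u_{k,\eps}:k\le m(\eps)\})_\eps$ is sharply bounded. Choose $j_k\ge k$ such that $m\ge k$ on $I_{j_k}$. Then for each $p$ there is $M$ with
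\[j_k^{-j_k}\,p(C_{k,j_k})\le(j_k+1)^M\qquad\text{for large }k.\]
With $\lambda_k=j_k^{-2j_k}$ we get $\lambda_kp(C_{k,j_k})\to0$ for every $p$, a contradiction.
\end{proof}

Every singleton in $\Gen_E$ is a boundedly represented internal set. So the theorem gives a criterion that is both necessary and sufficient.
\begin{cor}
Let $E$ satisfy {\rm(M)}. Countably many internal sets have a common point if and only if some boundedly represented internal set meets all their finite intersections.
\end{cor}

Complements of internal sets cannot simply be added to the family in Theorem~\ref{thm:main}: in $\Gen_\R$, the sets $\{x:|x|\le\alpha^n\}$ and $\Gen_\R\setminus\{0\}$ have the finite intersection property and no common point (cf.\ the remark after \cite[Theorem~3.10]{OV}). The following is a valid counterpart of \cite[Theorem~5.1]{Vernaeve}, and the use of exceptional indices $\eps_k$ is taken from the proof given there.

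\begin{prop}[Saturation with excluded sets]
Let $E$ satisfy {\rm(M)}. Let $A_n$ $(n\ge0)$ and $B_i=[(B_{i,\eps})_\eps]$ $(i\in\N)$ be internal, with $A_0$ boundedly represented. Suppose that for each $i$ there are $p_i$ and $t_i$ such that none of the sets $A_0\cap\dots\cap A_n$ is contained in
\[B_i^+=[(\{y\in E:d_{p_i}(y,B_{i,\eps})\le\eps^{t_i}\})_\eps].\]
Then some point of $\bigcap_nA_n$ lies outside $\bigcup_iB_i$. For metrizable $E$, the existence of such $p_i$ and $t_i$ is also necessary.
\end{prop}
\begin{proof}
Let $(i(k))_k$ list each $i\in\N$ infinitely often. Choose $u_k\in A_0\cap\dots\cap A_k$ outside $B^+_{i(k)}$, and take representatives and $m$ as in Lemma~\ref{lem:glue}. Since $u_k\notin B^+_{i(k)}$, we can find a strictly decreasing sequence $\eps_k\to0$ with $m(\eps_k)\ge k$ and
\[d_{p_{i(k)}}(u_{k,\eps_k},B_{i(k),\eps_k})>\eps_k^{t_{i(k)}}.\]
Put $k(\eps_l)=l$ for $l\in\N$, and $k(\eps)=m(\eps)$ for all other $\eps$. Then $v_\eps=u_{k(\eps),\eps}$ represents a point $v\in\bigcap_nA_n$. None of the nets $(d_{p_i}(v_\eps,B_{i,\eps}))_\eps$ is negligible, so $v$ lies in no $B_i$.

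Conversely, let $E$ be metrizable and $v\in\bigcap_nA_n\setminus B_i$. By \cite[Proposition~3.1]{OV}, a point lies in $B_i$ as soon as its distances to $B_{i,\eps}$ are negligible for all $p$. So there are $p_i$ and $t_i$ with $d_{p_i}(v_\eps,B_{i,\eps})>\eps^{t_i-1}$ for arbitrarily small $\eps$, and then $v\notin B_i^+$.
\end{proof}

Next we allow the bound to be given by any sharply bounded set.

\begin{thm}[Saturation in sharply bounded sets]\label{thm:sharp}
For a locally convex space $E$, the following are equivalent.
\begin{enumerate}
\item Countably many internal subsets of $\Gen_E$ have a common point whenever some sharply bounded set meets all their finite intersections.
\item $E$ satisfies {\rm(M)}, and every countable sharply bounded subset of $\Gen_E$ is contained in a boundedly represented internal set.
\end{enumerate}
Both statements hold if $\chi(E)<\bb$.
\end{thm}
\begin{proof}
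(1)$\Rightarrow$(2). Condition (M) follows from Theorem~\ref{thm:main}(3). If $\{u_k\}$ is sharply bounded, then Lemma~\ref{lem:converse} and (1) give a sharply bounded net $(\{u_{k,\eps}:k\le m(\eps)\})_\eps$. The set it generates contains every $u_k$.

(2)$\Rightarrow$(1). Let the internal sets be $A_1,A_2,\dots$. Choose $u_k\in A_1\cap\dots\cap A_k$ inside the given sharply bounded set, and a boundedly represented $A_0$ containing all $u_k$. Theorem~\ref{thm:main}(2) applies to $(A_n)_{n\ge0}$.

Now let $\chi(E)<\bb$. There is a family $\mathcal P$ of fewer than $\bb$ continuous seminorms such that every continuous seminorm is dominated by a multiple of one of them. Given $C_{n,j}$ as in (M) and $p\in\mathcal P$, choose $f_p(n)$ with $p(C_{n,f_p(n)})\le f_p(n)$. Let $g$ eventually dominate each $f_p$. Then $p(C_{n,g(n)})\le g(n)$ for large $n$, so $j_n=g(n)$ and $\lambda_n=1/(ng(n))$ verify (M). If $\{u_k\}$ is sharply bounded, then for each $p\in\mathcal P$ there is $M_p$ such that, for each $k$, we have $p(u_{k,\eps})\le\eps^{-M_p}$ for small $\eps$. Lemma~\ref{lem:diag}, with index set $\mathcal P$, gives a divergent $m$ for which $(\{u_{k,\eps}:k\le m(\eps)\})_\eps$ is sharply bounded. So (2) holds.
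\end{proof}
\begin{cor}
The statements of Theorem~\ref{thm:sharp} imply {\rm(OV)}. In particular, {\rm(OV)} holds if $\chi(E)<\bb$.
\end{cor}
\begin{proof}
Let $(A_n)_n$ be as in (OV) and choose $u_n\in A_n$. For each $p$, all but finitely many $u_n$ satisfy a common bound $p(u_n)\le\alpha^{-t}$. So $\{u_n\}$ is sharply bounded, and it meets every $A_n$.
\end{proof}

Even if $\bb=\omega_1$, condition (M) is not confined to spaces with the bounded sets of a metrizable topology.
\begin{ex}
There are injections $e_\delta\colon\delta\to\N$ $(\delta<\omega_1)$ such that, for $\delta<\delta'$, the maps $e_\delta$ and $e_{\delta'}$ differ at only finitely many points of $\delta$ \cite[proof of Theorem~II.5.9]{Kunen}. Let $E$ be the space of finitely supported functions on $\omega_1$, with the seminorms $q_\delta(x)=\sup_{\gamma<\delta}e_\delta(\gamma)|x(\gamma)|$. On the subspace $E_\delta$ of functions supported in $\delta$, the norm $q_\delta$ dominates each $q_{\delta'}$ up to a constant.

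If $(C_j)_j$ is eventually bounded, then some $C_j$ lies in some $E_\delta$. Otherwise, for each $j$ there is a countably infinite set of $\gamma$ on which $\sup_{x\in C_j}|x(\gamma)|$ is bounded away from $0$, and any $\delta$ above all these sets has $q_\delta(C_j)=\infty$ for all $j$. Thus countably many eventually bounded sequences all end in one normed space $E_\delta$, and (M) follows.

Suppose that increasing seminorms $r_k$ $(k\in\N)$ define a topology with the same bounded sets. It agrees with the norm topology on each $E_\delta$, both being metrizable. So there is one $k$ such that, for uncountably many $\delta$, a multiple of $r_k$ dominates $q_\delta$ on $E_\delta$. Then each set $\{\gamma:r_k(1_{\{\gamma\}})\le l\}$, $l\in\N$, has finite intersection with every $\delta<\omega_1$, and hence is finite. This is impossible, since these sets cover $\omega_1$.
\end{ex}

\section{Inclusions and chains}
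The spaces of distribution theory do not satisfy (M), as we shall see in Section~\ref{sec:appl}. They have a different countability property, which suffices for chains of boundedly represented sets. We say that $V$ {\em absorbs} $B$ if $B\subseteq\lambda V$ for some $\lambda>0$.

\begin{df}
A family $\V$ of subsets of $E$ is {\em intermediate} if for every bounded set $B$ and every $p$ there is $V\in\V$ that absorbs $B$ and satisfies $p(V)<\infty$.
\end{df}
Countable intermediate families are a bornological analogue of the countable networks at $0$ studied in \cite{BKS,GK}. The sets used in case (4) below, and the proof of Lemma~\ref{lem:filter}, follow standard arguments from that theory; see also \cite{CKS}.

\begin{prop}\label{prop:examples}
The space $E$ has a countable intermediate family in each of the following cases.
\begin{enumerate}
\item $E$ is metrizable or has a fundamental sequence of bounded sets.
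\item $E$ is a subspace of a countable product of spaces with countable intermediate families.
\item $E$ is a countable inductive limit of such spaces, and every bounded subset of $E$ is contained and bounded in one of the steps.
\item $E$ has a base $(U_a)_{a\in\N^\N}$ of neighbourhoods of $0$ with $U_b\subseteq U_a$ whenever $a\le b$ pointwise.
\end{enumerate}
In particular, this applies to $\mathcal D(\Omega)$ and to the strong duals $\mathcal D'(\Omega)$, $\mathcal E'(\Omega)$ and $\mathcal S'(\R^d)$, where $\Omega\subseteq\R^d$ is open and non-empty.
\end{prop}
\begin{proof}
In (1), take a countable base of neighbourhoods of $0$, or the fundamental sequence. In (2), take the traces on $E$ of the sets $V_1\times\dots\times V_r\times\prod_{i>r}E_i$, with $V_i$ in the family of the factor $E_i$. In (3), take the union of the families of the steps.

In (4), we may assume that the $U_a$ are absolutely convex. For a finite sequence $s$, let $V_s$ be the intersection of all $U_b$ with $b$ extending $s$. Given $B$ and $p$, choose $a$ with $p(U_a)<\infty$. Then $p(V_{a|k})<\infty$ for all $k$. If no $V_{a|k}$ absorbs $B$, there are $x_k\in B$ and $b_k$ extending $a|k$ with $x_k\notin kU_{b_k}$. The pointwise supremum $b$ of the $b_k$ is finite, and $x_k\notin kU_b$ for all $k$. This contradicts the boundedness of $B$.

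Finally, $\mathcal E'(\Omega)$ and $\mathcal S'(\R^d)$ are strong duals of Fr\'echet spaces and fall under (1). The strict (LF)-space $\mathcal D(\Omega)$ falls under (3). The space $\mathcal D'(\Omega)$ embeds in the product of the strong duals of the steps of $\mathcal D(\Omega)$, so it falls under (2).
\end{proof}

From now on, we replace a countable intermediate family $\V$ by the family of closed absolutely convex hulls of finite unions of its members, which is again countable and intermediate. For each $p$ there is then an increasing sequence
\begin{equation}\label{eq:exhaust}
V_1\subseteq V_2\subseteq\cdots\quad\text{in }\V,\qquad p(V_k)<\infty,
\end{equation}
such that every $V\in\V$ with $p(V)<\infty$ is contained in some $V_k$. In particular, every bounded set is absorbed by some $V_k$.

\begin{lemma}\label{lem:filter}
Let $(C_j)_j$ be decreasing and eventually bounded. Then some $V_k$ in \eqref{eq:exhaust} absorbs some $C_j$.
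\end{lemma}
\begin{proof}
Otherwise, choose $x_k\in C_k\setminus kV_k$. The set $\{x_k:k\in\N\}$ is bounded, so it lies in $\lambda V_l$ for some $\lambda$ and $l$. But $\lambda V_l\subseteq kV_k$ for large $k$.
\end{proof}

The next theorem extends the criterion for inclusion in \cite[Theorem~3.8]{OV}. As in that proof, we pass a single net through a sequence of bad points.

\begin{thm}[Uniform inclusion]\label{thm:incl}
Let $E$ have a countable intermediate family $\V$. Let $A=[(A_\eps)_\eps]$ and $B=[(B_\eps)_\eps]$ be non-empty, with $(A_\eps)_\eps$ sharply bounded. Then $A\subseteq B$ if and only if there are maps $\pi_\eps\colon A_\eps\to B_\eps$ such that
\[\Big(\sup_{x\in A_\eps}p(\pi_\eps(x)-x)\Big)_\eps\]
is negligible for every $p$.
\end{thm}
\begin{proof}
The condition is clearly sufficient. Suppose that $A\subseteq B$. For a finite set $F\subseteq\V\times\N$, put $Z_\eps(F)=\bigcap_{(V,t)\in F}\eps^tV$. Call $F$ {\em good} if, for small $\eps$, every $x\in A_\eps$ admits $y\in B_\eps$ with $y-x\in Z_\eps(F)$. Otherwise call it {\em bad}.

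There are only countably many bad sets. If there are any, list them as $F_1,F_2,\dots$, each occurring infinitely often. Choose a strictly decreasing sequence $\eps_i\to0$ and points $x_i\in A_{\eps_i}$ such that no $y\in B_{\eps_i}$ satisfies $y-x_i\in Z_{\eps_i}(F_i)$. Let $u_\eps\in A_\eps$ be any net with $u_{\eps_i}=x_i$ for all $i$ (an arbitrary net if there are no bad sets). It is moderate, so it represents a point of $A\subseteq B$. Hence there are $v_\eps\in B_\eps$ such that $w_\eps=v_\eps-u_\eps$ is negligible. Let
\[T=\{(V,t)\in\V\times\N:w_\eps\in\eps^tV\text{ for small }\eps\}.\]
Every finite $F\subseteq T$ is good. Indeed, a bad $F$ equals $F_i$ for arbitrarily large $i$, and for large $i$ the point $y=v_{\eps_i}$ contradicts the choice of $x_i$.

Moreover, for all $p$ and $t\in\N$ there is $V$ with $p(V)<\infty$ and $(V,t)\in T$. To see this, apply Lemma~\ref{lem:filter} to $C_j=\{\eps^{-t-1}w_\eps:\eps\le1/j\}$. It gives $V$ with $p(V)<\infty$ and $\lambda>0$ such that $w_\eps\in\lambda\eps^{t+1}V\subseteq\eps^tV$ for small $\eps$.

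Write $T$ as the union of an increasing sequence of finite sets $T_n$. They are good, so Lemma~\ref{lem:diag} gives a divergent $m$ and maps $\pi_\eps\colon A_\eps\to B_\eps$ such that, for small $\eps$, we have $\pi_\eps(x)-x\in Z_\eps(T_{m(\eps)})$ for all $x\in A_\eps$. Given $p$ and $t$, take $V$ as above. For small $\eps$ we have $(V,t)\in T_{m(\eps)}$, and so $\sup_{x\in A_\eps}p(\pi_\eps(x)-x)\le\eps^tp(V)$.
\end{proof}

\begin{thm}[Saturation for chains]\label{thm:chains}
Let $E$ have a countable intermediate family. Then every chain $A_1\supseteq A_2\supseteq\cdots$ of non-empty, boundedly represented internal subsets of $\Gen_E$ has non-empty intersection.
\end{thm}
\begin{proof}
Let $(A_{n,\eps})_\eps$ be a sharply bounded net generating $A_n$, and take maps $\pi_{n,\eps}\colon A_{n+1,\eps}\to A_{n,\eps}$ from Theorem~\ref{thm:incl}. Let $m(\eps)=\lceil1/\eps\rceil$. For $n\ge m(\eps)$, choose $v_{n,\eps}\in A_{n,\eps}$ arbitrarily. For $n<m(\eps)$, define $v_{n,\eps}=\pi_{n,\eps}(v_{n+1,\eps})$ by downward recursion. For each $n$, the net $(v_{n,\eps})_\eps$ represents a point of $A_n$, and $(v_{n,\eps}-v_{n+1,\eps})_\eps$ is negligible. So all these nets represent the same point.
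\end{proof}

In this theorem, chains cannot be replaced by families with the finite intersection property.
\begin{ex}
Let $E=\mathcal S'(\R)$ and let $h_0,h_1,\dots$ be the orthonormal Hermite functions. Recall that a subset of $\mathcal S(\R)$ is bounded if and only if its Hermite coefficients decrease rapidly, uniformly on the set. Take $x_0=h_0$ and $\varphi=\langle\cdot,h_0\rangle$, and put
\[k(d,\eps)=\lceil\eps^{-1/d}\rceil,\qquad A_{n,\eps}=\{h_0/d+h_{k(d,\eps)}:d\ge n\}.\]
All these sets lie in one ball of $L^2(\R)$, so $A_n=[(A_{n,\eps})_\eps]$ is boundedly represented. For fixed $d$, the net $(h_{k(d,\eps)})_\eps$ is negligible in $\mathcal S'(\R)$. Hence $h_0/n\in L\cap A_n$, and the family $L,A_1,A_2,\dots$ has the finite intersection property.

Suppose that $h_0/d(\eps)+h_{k(\eps)}$, with $k(\eps)=k(d(\eps),\eps)$, represents a common point. Applying $\varphi$ shows that $d$ is divergent, and applying $P$ shows that $(h_{k(\eps)})_\eps$ is negligible. Let $\eps_i=1/(i+1)$. For each $N$, the numbers $\eps_ik(\eps_i)^N\le2^N\eps_i^{1-N/d(\eps_i)}$ are bounded, so the functions $\psi_i=\eps_ih_{k(\eps_i)}$ form a bounded subset of $\mathcal S(\R)$. Since $\langle h_{k(\eps_i)},\psi_i\rangle=\eps_i$, the net $(h_{k(\eps)})_\eps$ is not negligible. So there is no common point.
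\end{ex}

\section{Optimality of the cardinals}
Theorem~\ref{thm:chains} has the most restrictive hypotheses on the internal sets among our saturation results. Even this form fails at character $\bb$.

\begin{thm}\label{thm:counter}
Let $E=\K^\bb$, with the product topology. There are non-empty internal sets $A_1\supseteq A_2\supseteq\cdots$ in $\Gen_E$, generated by nets of subsets of the compact set $\{0,1\}^\bb$, such that $\bigcap_nA_n=\emptyset$.
\end{thm}
\begin{proof}
Let $\Gamma=(\omega_1\times\F)\cup\{*\}$. Since $|\N\times\Gamma|=\bb$, we may identify $E$ with $(\K^\Gamma)^\N$. We call the $n$-th factor {\em level} $n$. For each $\gamma<\omega_1$, fix an injection $e_\gamma\colon\gamma\to\N$. For $j\in\N$ and $\beta<\omega_1$, define $z_{j,\beta}\in\{0,1\}^\Gamma$ by
\[z_{j,\beta}(\gamma,f)=1\iff\beta<\gamma\text{ and }j\le f(e_\gamma(\beta)),\qquad z_{j,\beta}(*)=1\iff\beta=0.\]
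These vectors have two properties.
\begin{itemize}
\item[(a)] For fixed $\beta>0$, each coordinate of $z_{j,\beta}$ vanishes for large $j$.
\item[(b)] Let $J\subseteq\N$ be infinite, and suppose that each coordinate of $z_{j,\beta_j}$ vanishes for large $j\in J$. Then there is $\beta>0$ with $\beta_j=\beta$ for infinitely many $j\in J$.
\end{itemize}
Property (a) is clear. In (b), the coordinate $*$ shows that $\beta_j>0$ for large $j\in J$. If no value occurs infinitely often, we may shrink $J$ so that the $\beta_j$ are distinct. Take $\gamma<\omega_1$ above all of them. The integers $k_j=e_\gamma(\beta_j)$ are distinct, and each $f\in\F$ satisfies $f(k_j)<j$ for large $j\in J$. For $i\in\N$, choose $h(i)\in J$ with $h(i)\ge i$ and $k_{h(i)}\ge i$. Then $f(i)\le f(k_{h(i)})<h(i)$ for large $i$. So $h$ eventually dominates every member of $\F$, a contradiction. This proves (b).

Let $S$ be the set of finite sequences $s=(\beta_0>\beta_1>\dots>\beta_r=0)$ of countable ordinals, with $r\ge0$. Let $x_{n,j,s}\in E$ have the component $z_{j,\beta_i}$ at level $n+i$ for $0\le i\le r$, and $0$ at all other levels. Put
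\[A_{n,1/j}=\{x_{n,j,s}:s\in S\}\quad(j\ge2),\qquad A_{n,\eps}=\{0\}\quad\text{for all other }\eps.\]
The sets $A_n=[(A_{n,\eps})_\eps]$ are non-empty. Note that a net with coordinates in $\{0,\pm1\}$ is negligible if and only if each coordinate vanishes for small $\eps$.

Let a point of $A_{n+1}$ be given by the values $x_{n+1,j,s_j}$ at $\eps=1/j$. Choose $\beta<\omega_1$ greater than the first entries of all $s_j$, and let $s_j'\in S$ be $s_j$ preceded by $\beta$. The only possibly non-zero component of $x_{n,j,s_j'}-x_{n+1,j,s_j}$ is $z_{j,\beta}$, at level $n$. By (a), this difference is negligible. Hence $A_{n+1}\subseteq A_n$.

Suppose that $v\in\bigcap_nA_n$, and represent $v$ by the values $x_{1,j,s_j}$. Since $v\in A_{n+1}$, it also has a representative in $\{0,1\}^\bb$ that vanishes at levels $1,\dots,n$. As $n$ is arbitrary, each coordinate of $x_{1,j,s_j}$ vanishes for large $j$. By (b) at level $1$, there is an infinite set $J_0$ on which the first entry of $s_j$ has a constant value $\beta^0>0$. For $j\in J_0$, the sequence $s_j$ therefore has a second entry. By (b) at level $2$, that entry has a constant value $\beta^1>0$ on an infinite set $J_1\subseteq J_0$, and $\beta^1<\beta^0$. Continuing, we obtain an infinite decreasing sequence of ordinals, which is absurd.
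\end{proof}
\begin{cor}
For an infinite cardinal $\kappa$, the following are equivalent.
\begin{enumerate}
\item $\kappa<\bb$.
\item Every $E$ with $\chi(E)\le\kappa$ satisfies {\rm(OV)}.
\item $\K^\kappa$ satisfies {\rm(OV)}.
\item $\K^\kappa$ satisfies {\rm(M)}.
\end{enumerate}
In particular, the validity of {\rm(OV)} for $\K^{\omega_1}$ is independent of ZFC.
\end{cor}
\begin{proof}
If $\kappa<\bb$, use Theorem~\ref{thm:sharp}, its corollary and $\chi(\K^\kappa)\le\kappa$. If $\kappa\ge\bb$, then $\K^\bb$ is a subspace of $\K^\kappa$. A net of subsets of a subspace $F\subseteq E$ generates the same set in $\Gen_F\subseteq\Gen_E$ as in $\Gen_E$. So the chain of Theorem~\ref{thm:counter} violates both (OV) and Theorem~\ref{thm:main}(2) for $\K^\kappa$.
\end{proof}

The number of internal sets cannot be increased for any $E$. The reason is the familiar one for reduced products \cite{DFV}.
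\begin{prop}
For every $E$, there is a decreasing chain $(A_\xi)_{\xi<\omega_1}$ of non-empty, boundedly represented internal subsets of $L$ with empty intersection.
\end{prop}
\begin{proof}
By Hausdorff's theorem \cite{Hausdorff}, there are families $(a_\xi)_{\xi<\omega_1}$ and $(b_\xi)_{\xi<\omega_1}$ of subsets of $\N$, increasing modulo finite sets and with $a_\xi\cap b_\xi=\emptyset$, for which no $c\subseteq\N$ makes all the sets $a_\xi\setminus c$ and $b_\xi\cap c$ finite. For $j\ge2$, let $A_{\xi,1/j}$ be $\{x_0\}$ if $j\in a_\xi$, $\{0\}$ if $j\in b_\xi$, and $\{0,x_0\}$ otherwise. Put $A_{\xi,\eps}=\{0\}$ for all other $\eps$. If $\xi<\zeta$, then $A_{\zeta,\eps}\subseteq A_{\xi,\eps}$ for small $\eps$. A common point $v$ of the sets $[(A_{\xi,\eps})_\eps]$ would give the forbidden set $c=\{j\ge2:|\varphi(v_{1/j})|>1/2\}$.
\end{proof}

\section{Applications}\label{sec:appl}
Our first application decides (M) for the spaces of Section~4, and (OV) for the quasibarrelled ones among them. The equivalence of (2) and (3) below is in the spirit of the metrizability criteria of Cascales, K\c{a}kol and Saxon \cite{CKS}; the point here is the link with saturation.

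\begin{thm}[Saturation and metrizability]\label{thm:dich}
Let $E$ have a countable intermediate family $\V$. The following are equivalent.
\begin{enumerate}
\item $E$ satisfies {\rm(M)}.
\item $E$ satisfies Mackey's countability condition.
\item Some metrizable locally convex topology on $E$ has the same bounded sets as $E$.
\item Every chain $A_1\supseteq A_2\supseteq\cdots$ of non-empty internal subsets of $L$ has non-empty intersection.
\end{enumerate}
If $E$ is quasibarrelled, they are also equivalent to {\rm(OV)} and to the metrizability of $E$.
\end{thm}
\begin{proof}
A set is {\em bornivorous} if it absorbs every bounded set. We distinguish two cases. In the first all the statements hold, and in the second they all fail.

{\em Case 1: every $p$ is bounded on some bornivorous member of $\V$.} The gauges of the bornivorous members of $\V$ define a metrizable topology $\mathcal T$. It is finer than that of $E$ and has the same bounded sets, which gives (3). An eventually bounded sequence $(C_j)_j$ in $E$ is also eventually bounded for $\mathcal T$. Otherwise there would be a gauge $q$ and points $x_j\in C_j$ with $q(x_j)>j$, although $\{x_j\}$ is bounded. Since $(E,\mathcal T)$ satisfies (M) by Theorem~\ref{thm:sharp}, so does $E$. This gives (1), hence (2), and (4) follows by Theorem~\ref{thm:main}. If $E$ is quasibarrelled, the bornivorous members of $\V$ are neighbourhoods of $0$. Then $\mathcal T$ is the given topology, and (OV) holds.

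{\em Case 2: some $p$ is unbounded on every bornivorous member of $\V$.} Take the sequence \eqref{eq:exhaust} for this $p$. No $V_d$ is bornivorous, so there is a bounded set $B_d$ that $V_d$ does not absorb. If $\bigcup_d\lambda_dB_d$ were bounded, some $V_k$ would absorb it, and hence would absorb $B_k$. So (2) fails. Therefore (1) and (3) fail, and $E$ is not metrizable.

Choose $y_{d,j}\in B_d\setminus j^{3j}V_d$, and put
\[w_{d,\eps}=j^{-j}y_{d,j}\quad(\eps\in I_j),\qquad A_{n,\eps}=\{x_0/d+w_{d,\eps}:d\ge n\}.\]
Each $(w_{d,\eps})_\eps$ is negligible, so $x_0/n\in A_n=[(A_{n,\eps})_\eps]$. We claim that if $x_0/d(\eps)+w_{d(\eps),\eps}$ is moderate, then $d(\eps)$ is bounded for small $\eps$. If not, there are $\eps_i\in I_{j_i}$ with $j_i\to\infty$ and $d_i=d(\eps_i)\to\infty$. By moderateness, the sequence
\[j_i^{-j_i}w_{d_i,\eps_i}=j_i^{-2j_i}y_{d_i,j_i}\]
tends to $0$, so it lies in some $\lambda V_k$. Then $y_{d_i,j_i}\in j_i^{3j_i}V_{d_i}$ for large $i$, contrary to the choice of these points.

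By the claim, every $v\in A_n$ has a representative $x_0/d(\eps)$ with $n\le d(\eps)\le D$ for some $D\in\N$. Thus $A_n\subseteq L$, and applying $\varphi$ shows that $v\notin A_{D+1}$. So (4) fails. As $L$ is sharply bounded, (OV) fails too.
\end{proof}
\begin{cor}
Let $E$ be one of $\mathcal D(\Omega)$, $\mathcal D'(\Omega)$, $\mathcal E'(\Omega)$, $\mathcal S'(\R^d)$. Then {\rm(OV)} and {\rm(M)} fail. Nevertheless, every decreasing sequence of non-empty, boundedly represented internal subsets of $\Gen_E$ has a common point.
\end{cor}
\begin{proof}
These spaces are barrelled and not metrizable. Apply Proposition~\ref{prop:examples} and Theorems~\ref{thm:dich} and~\ref{thm:chains}.
\end{proof}
\begin{rem}
Placing $L$ in front of the chain of Case~2 shows that in Theorem~\ref{thm:chains} it is not enough for the first set to be boundedly represented.
\end{rem}

Our second application concerns completeness. Garetto \cite[Proposition~3.4]{Garetto} proved that $\Gen_E$ is complete for metrizable $E$, and a second proof, by saturation, is given in \cite{OV}. The diagonal argument behind Theorem~\ref{thm:sharp} extends this result, with the same sharp bound.

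\begin{prop}
If $\chi(E)<\bb$, then $\Gen_E$ is sequentially complete in the sharp topology. There is a space $E$ with $\chi(E)=\bb$ for which it is not.
\end{prop}
\begin{proof}
Let $(u_n)_n$ be a Cauchy sequence, and take $\mathcal P$ as in the proof of Theorem~\ref{thm:sharp}. For $p\in\mathcal P$ and $t\in\N$, there is $N=N(p,t)$ with $p(u_n-u_N)\le\alpha^{t+1}$ for all $n\ge N$. Apply Lemma~\ref{lem:diag}, with index set $\mathcal P\times\N$, to the statements
\[n<N\quad\text{or}\quad p(u_{n,\eps}-u_{N,\eps})\le\eps^t.\]
For each pair $(p,t)$, the net $v_\eps=u_{m(\eps),\eps}$ then satisfies $p(v_\eps-u_{N,\eps})\le\eps^t$ for small $\eps$. So it is moderate, and its class $v$ satisfies $p(v-u_n)\le2\alpha^t$ for $n\ge N$. Hence $u_n\to v$.

For the second statement, let $E$ be the space of finitely supported sequences, with the seminorms $p_f(x)=\max_if(i)|x(i)|$, $f\in\F$. Then $\chi(E)\le\bb$. The points $u_n=\sum_{i\le n}\alpha^i1_{\{i\}}$ form a Cauchy sequence, since $p_f(u_n-u_l)\le\alpha^l$ for $n>l$. The $i$-th coordinate of a limit $v$ would be $\alpha^i$. So there would be $\eps_i\to0$ with $|v_{\eps_i}(i)|\ge\eps_i^i/2$. Some $f\in\F$ satisfies $f(i)>2\eps_i^{-2i}$ for infinitely many $i$, and for these $i$ we get $p_f(v_{\eps_i})\ge\eps_i^{-i}$. This contradicts the moderateness of $v$. By the first part, $\chi(E)=\bb$.
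\end{proof}

\end{document}
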